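\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hd}{\hat d_n}
\newcommand{\cl}{\stackrel{\mathcal{L}}{\longrightarrow}}

\title{A short proof of the rate of convergence and asymptotic normality\\ of the wavelet Whittle estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the local Whittle wavelet estimator of the memory parameter of a possibly nonstationary time series. Moulines, Roueff and Taqqu proved that it attains the optimal rate for linear processes and obeys a central limit theorem for Gaussian processes. We give a short, self-contained proof of both results. It rests on two facts. The estimating equation can be written as a sum of terms of the same sign, so that the finest scale alone controls the error. The covariances of the wavelet coefficients need only be approximated one entry at a time. The proof also removes a logarithmic restriction on the finest scale.
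\end{abstract}

\section{Introduction}

Let $X=\{X_k\}_{k\in\Z}$ be a real time series and set $(\Delta X)_k=X_k-X_{k-1}$. As in \cite{HR,MRT08}, we say that $X$ has memory parameter $d_0\in\R$ and \emph{generalized spectral measure}
\begin{equation}\label{eq:model}
\nu(d\lambda)=|1-e^{-\ii\lambda}|^{-2d_0}\,\nu^*(d\lambda),\qquad \lambda\in[-\pi,\pi],
\end{equation}
when $\Delta^kX$ is covariance stationary with spectral measure $|1-e^{-\ii\lambda}|^{2k}\nu(d\lambda)$ for each nonnegative integer $k>d_0-1/2$. Here $\nu^*$ is a finite, nonnegative and symmetric measure. Given $\beta\in(0,2]$, $\gamma>0$ and $\varepsilon\in(0,\pi]$, we write $\nu^*\in\mathcal H(\beta,\gamma,\varepsilon)$ if $\nu^*$ has a density $f^*$ on $[-\varepsilon,\varepsilon]$ with
\begin{equation}\label{eq:H}
f^*(0)>0,\qquad |f^*(\lambda)-f^*(0)|\le\gamma f^*(0)|\lambda|^\beta\quad\text{for }|\lambda|<\varepsilon .
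\end{equation}
Outside this interval $\nu^*$ is arbitrary, and it may have atoms. The problem is to estimate $d_0$ from $X_1,\dots,X_n$.

The local Whittle method was analyzed in the Fourier domain by Robinson \cite{Rob}. Its wavelet version goes back, in a parametric setting, to Wornell and Oppenheim \cite{WO}. The semiparametric theory of that version has been obtained in two ways:
\begin{enumerate}
\item[(1)] Moulines, Roueff and Taqqu \cite{MRT08} proved rate optimality for linear processes and asymptotic normality for Gaussian processes. They study the contrast uniformly in the parameter, and they rely on the approximation of the spectral densities of wavelet coefficients developed in \cite{MRT07}.
\item[(2)] Roueff and Taqqu \cite{RTb} extended asymptotic normality to linear processes with i.i.d.\ innovations, by means of their limit theory for arrays of decimated linear processes \cite{RTa}. Gannaz \cite{Gan} followed this route for multivariate series.
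\end{enumerate}
Our purpose is to prove the main results of \cite{MRT08}, in their full generality, without these tools. Theorems~\ref{thm:cond}, \ref{thm:rate} and~\ref{thm:clt} below contain the theorems with the same numbers in that paper. We use nothing beyond elementary probability and Fourier analysis.

Section~\ref{sec:wav} describes the wavelet coefficients and states the covariance approximation. Section~\ref{sec:est} defines the estimator and states the limit theorems, and Section~\ref{sec:disc} compares the argument with earlier ones. The proofs follow. Covariances are treated in Section~\ref{sec:cov}, the estimating equation in Section~\ref{sec:score} and the limit theorems in Section~\ref{sec:proofs}.

\section{The wavelet coefficients}\label{sec:wav}

Write $\hat h(\xi)=\int h(t)e^{-\ii\xi t}\,dt$. We work with two real functions $\phi$ and $\psi$ and an integer $M\ge1$, under the assumptions of \cite{MRT08}:
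\begin{enumerate}
\item[(W-1)] $\phi$ and $\psi$ are compactly supported and integrable, with $\int\phi=\int\psi^2=1$;
\item[(W-2)] $|\hat\psi(\xi)|\le C(1+|\xi|)^{-\alpha}$ on $\R$, for some $\alpha>1$ and $C<\infty$;
\item[(W-3)] $\int t^r\psi(t)\,dt=0$ for $0\le r<M$;
\item[(W-4)] $t\mapsto\sum_{l\in\Z}l^r\phi(t-l)$ is a polynomial of degree $r$ for $0\le r<M$;
\item[(W-5)] $(1+\beta)/2-\alpha<d_0\le M$.
\end{enumerate}
No orthogonality is required. The stationary process $\Delta^MX$ is taken to be centered. This convention is implicit in \cite{MRT08}, and it holds automatically if $d_0<M-1/2$.

For $j,k\in\Z$, let $\psi_{j,k}(t)=2^{-j/2}\psi(2^{-j}t-k)$. The wavelet coefficients of $X$ are
\[
W_{j,k}=\int\Bigl(\sum_{l\in\Z}X_l\,\phi(t-l)\Bigr)\psi_{j,k}(t)\,dt,\qquad j\ge0,\ k\in\Z .
\]
After integer translations, $\phi$ is supported in $[-T,0]$ and $\psi$ in $[0,T]$ for an integer $T\ge1$. The sample then determines $W_{j,k}$ for $0\le k<n_j$, where $n_j=\max(\lfloor2^{-j}(n-T+1)-T+1\rfloor,0)$. We set $J_n=\max\{j:n_j\ge1\}$. The only property of $n_j$ that matters is
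\begin{equation}\label{eq:nj}
n2^{-j}-2T\le n_j\le n2^{-j}.
\end{equation}

The rate of convergence will be derived from the following moment bounds.

\begin{condition}\label{cond}
There are positive constants $\beta$, $\sigma^2$ and $C$ such that the variables
\[
w_{j,k}=\frac{W_{j,k}}{\sigma2^{d_0j}}\qquad\text{and}\qquad Y_j=\sum_{k=0}^{n_j-1}w_{j,k}^2
\]
satisfy, for all $n$, $k$ and $1\le j\le J_n$,
\begin{equation}\label{eq:cond}
|\E w_{j,k}^2-1|\le C2^{-\beta j},\qquad \Var(Y_j)\le C\bigl(n_j+n_j^22^{-2\beta j}\bigr).
\end{equation}
\end{condition}

In Condition~1 of \cite{MRT08}, the squares in the second bound are divided by $\Var(W_{j,0})$ instead of $\sigma^22^{2d_0j}$. By the first bound, this makes no difference.

We call $X$ \emph{linear} if, for some integer $k_0\le M$ and some real sequence $\{\theta_t\}\in\ell^2(\Z)$,
\begin{equation}\label{eq:lin}
(\Delta^{k_0}X)_k=\sum_{t\in\Z}\theta_{k-t}Z_t .
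\end{equation}
Here the $Z_t$ are centered and uncorrelated, with unit variance and finite fourth moment. The joint cumulant of $Z_{t_1},\dots,Z_{t_4}$ is required to equal a constant $\chi$ when $t_1=t_2=t_3=t_4$ and to vanish otherwise. Finally, let
\[
K(d)=\int_\R|\xi|^{-2d}|\hat\psi(\xi)|^2\,d\xi .
\]

\begin{theorem}\label{thm:cond}
Suppose that $X$ satisfies \eqref{eq:model} with $\nu^*\in\mathcal H(\beta,\gamma,\varepsilon)$ and that \textup{(W-1)--(W-5)} hold. Set $\sigma^2=f^*(0)K(d_0)$. Then the first bound in \eqref{eq:cond} holds. If $X$ is linear or Gaussian, so does the second, and Condition~\ref{cond} is satisfied.
\end{theorem}

Both this theorem and the central limit theorem come from a single estimate. With the above value of $\sigma^2$, let $\Gamma_{ab}=\E[w_aw_b]$, where $a$ and $b$ denote pairs (scale, position). We compare $\Gamma$ with the Gram matrix in $L^2(\R)$ of the unit vectors
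\begin{equation}\label{eq:g}
g_{j,k}(\lambda)=K(d_0)^{-1/2}|2^j\lambda|^{-d_0}\hat\psi_{j,k}(\lambda)
=2^{j/2}e^{-\ii2^jk\lambda}g_{0,0}(2^j\lambda),\qquad j,k\in\Z .
\end{equation}
Their inner products are real, because $g_a(-\lambda)=\overline{g_a(\lambda)}$. They are the correlations of the wavelet coefficients of the generalized fractional Brownian motion of \cite{MRT07}.

\begin{proposition}\label{prop:cov}
Suppose that $X$ satisfies \eqref{eq:model} with $\nu^*\in\mathcal H(\beta,\gamma,\varepsilon)$ and that \textup{(W-1)--(W-5)} hold. There is a constant $C$ such that, for all $a=(j,k)$ and $b=(j',k')$ with $0\le j\le j'$,
\[
|\Gamma_{ab}-\langle g_a,g_b\rangle|\le C2^{-\beta j}.
\]
\end{proposition}

\begin{remark}
The bound does not decay with the distance between $a$ and $b$, and no decay is needed. In a matrix with about $m$ rows, errors of size $2^{-\beta L}$ have Euclidean norm $O(m2^{-\beta L})$. This is $o(m^{1/2})$ under the same condition that makes the bias of the estimator negligible.
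\end{remark}

\section{Asymptotic behavior of the estimator}\label{sec:est}

Choose integers $0\le L_n<U_n\le J_n$, and let
\[
\cI_n=\{(j,k):L_n\le j\le U_n,\ 0\le k<n_j\},\qquad
\langle\cI_n\rangle=\frac1{|\cI_n|}\sum_{(j,k)\in\cI_n}j .
\]
Treat the $W_{j,k}$, $(j,k)\in\cI_n$, as independent $\mathcal N(0,\sigma^22^{2dj})$ variables and maximize the likelihood over $\sigma^2$ and $d$. This gives the \emph{local Whittle wavelet estimator}
\begin{equation}\label{eq:def}
\hd=\mathop{\mathrm{Argmin}}_{d\in\R}\ \log\sum_{(j,k)\in\cI_n}2^{2d(\langle\cI_n\rangle-j)}W_{j,k}^2 .
\end{equation}
We shall see that the minimizer exists and is unique with probability tending to one. On the remaining event, $\hd$ may be given any value.

\begin{theorem}[Rate of convergence]\label{thm:rate}
If Condition~\ref{cond} holds, $L_n\to\infty$ and $n2^{-L_n}\to\infty$, then
\[
\hd-d_0=O_\Prob\bigl((n2^{-L_n})^{-1/2}+2^{-\beta L_n}\bigr).
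\]
\end{theorem}

The two terms have the same order when $2^{L_n}\asymp n^{1/(1+2\beta)}$. This choice gives the minimax rate of \cite{GRS}.

\begin{corollary}[Optimal rate]
If Condition~\ref{cond} holds and $n\asymp2^{(1+2\beta)L_n}$, then $\hd-d_0=O_\Prob(n^{-\beta/(1+2\beta)})$.
\end{corollary}

To describe the limit variance, define, for $u\ge0$ and $\ell\in\{1,2,\dots,\infty\}$,
\begin{gather}
I_u(d)=\frac1{2\pi}\sum_{\tau\in\Z}\Bigl(\int_\R|\xi|^{-2d}\hat\psi(\xi)\overline{\hat\psi_{-u,\tau}(\xi)}\,d\xi\Bigr)^2,\label{eq:Iu}\\
\eta_\ell=\frac{\sum_{i=0}^\ell i2^{-i}}{\sum_{i=0}^\ell2^{-i}},\qquad
s_\ell=\sum_{i=0}^\ell2^{-i}(i-\eta_\ell)^2,\notag\\
V(d,\ell)=\frac{\pi}{s_\ell\,(\log(2)K(d))^2}\Bigl\{I_0(d)+\frac2{s_\ell}\sum_{u=1}^\ell2^{(2d-1)u}I_u(d)\sum_{i=0}^{\ell-u}2^{-i}(i-\eta_\ell)(i+u-\eta_\ell)\Bigr\}.\label{eq:V}
\end{gather}
For $\ell=\infty$ we have $\eta_\infty=1$ and $s_\infty=4$. The inner sum in \eqref{eq:V} then equals $4$ for every $u$, so that
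\[
V(d,\infty)=\frac{\pi}{(2\log(2)K(d))^2}\Bigl\{I_0(d)+2\sum_{u\ge1}2^{(2d-1)u}I_u(d)\Bigr\}.
\]
These are the variances of \cite{MRT08}, where $s_\ell$ is written $(2-2^{-\ell})\kappa_\ell$.

\begin{theorem}[CLT]\label{thm:clt}
Suppose that $X$ is Gaussian and satisfies \eqref{eq:model} with $\nu^*\in\mathcal H(\beta,\gamma,\varepsilon)$, and that \textup{(W-1)--(W-5)} hold. If
\begin{equation}\label{eq:band}
n2^{-L_n}\to\infty,\qquad n2^{-(1+2\beta)L_n}\to0,\qquad U_n-L_n\to\ell\in\{1,2,\dots,\infty\},
\end{equation}
then
\[
(n2^{-L_n})^{1/2}(\hd-d_0)\cl\mathcal N\bigl(0,V(d_0,\ell)\bigr).
\]
\end{theorem}

\begin{remark}\label{rem:log}
Theorems 3 and 5 of \cite{MRT08} require $L_n^2(n2^{-L_n})^{-1/4}\to0$. Here this is weakened to $n2^{-L_n}\to\infty$, which only says that the number of coefficients in use tends to infinity.
\end{remark}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with earlier proofs}

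In \cite{MRT08}, the contrast is split into a deterministic part and a fluctuation, and the fluctuation is bounded uniformly over a class of weights. A four-step argument then gives consistency at a preliminary rate, with a separate treatment of the region $d\le d_0-1/2$. A Taylor expansion improves this rate, at the cost of the restriction mentioned in Remark~\ref{rem:log}. Here the one-line inequality \eqref{eq:key} gives the final rate directly, on the whole real line. No uniform bound or preliminary consistency result is needed.

On the wavelet side, \cite{MRT08} imports from \cite{MRT07} a sup-norm approximation of the spectral densities of vector-valued ``between-scale'' processes, together with the limiting covariances of the empirical variances. Since these densities may not exist when $\varepsilon<\pi$, the process must also be split into two frequency bands and the cross terms estimated. The approach of \cite{RTb,Gan} groups the coefficients into stationary vectors and appeals to \cite{RTa}. For the theorems above, Proposition~\ref{prop:cov} and Bessel's inequality replace all of this. The high frequencies contribute one more error term to a scalar integral. We do not treat the non-Gaussian central limit theorems of \cite{RTb,Gan}.

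\subsection{Borrowed ideas}

Using monotonicity or convexity in place of uniform convergence is a classical device; see \cite[Lemma~5.10]{vdV} and \cite{HP}, and \cite{Bach} for related exponential inequalities in logistic regression. The convexity of the contrast in \eqref{eq:def} is noted in \cite{MRT08} in connection with Newton's algorithm.

The filter bounds in Lemma~\ref{lem:filter} and the case $a=b$, $\varepsilon=\pi$ of Proposition~\ref{prop:cov} are due to \cite{MRT07}. A similar variance approximation, for another discretization, appears in \cite{BBJ}. The first step of Lemma~\ref{lem:filter} is the Strang--Fix argument \cite{SF}, and Lemma~\ref{lem:bessel} is the usual periodization bound \cite{Dau}. From \cite{MRT08} we keep the bound on fourth cumulants, the scale-by-scale bound on a spectral radius and the classical diagonalization of a Gaussian quadratic form. All of these are proved again below. What we add is the use of \eqref{eq:key}, and the observation that an entrywise approximation, uniform over all pairs of scales, suffices.

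\section{Condition~\ref{cond} is satisfied by linear and Gaussian processes}\label{sec:cov}

From now on, $C$ denotes a constant that may change from line to line but depends neither on $n$ nor on scales, positions or frequencies. In this section the assumptions of Proposition~\ref{prop:cov} are in force. Define the envelopes
\[
\omega(\xi)=\frac{|\xi|^M}{(1+|\xi|)^{\alpha+M}},\qquad
\omega_j(\lambda)=2^{j/2}\omega(2^j\lambda)=\frac{2^{j(1/2-\alpha)}|\lambda|^M}{(2^{-j}+|\lambda|)^{\alpha+M}} .
\]
By (W-1) and (W-3), $\hat\psi$ is smooth and vanishes to order $M$ at the origin. With (W-2), this gives $|\hat\psi_{j,k}|\le C\omega_j$. By (W-5),
\begin{equation}\label{eq:env}
|\xi|^{-2d_0}\omega^2(\xi)\le(1+|\xi|)^{-2(\alpha+d_0)}\qquad\text{and}\qquad 2(\alpha+d_0)>1+\beta .
\end{equation}
In particular, $0<K(d_0)<\infty$.

For $a=(j,k)$ we have the finite sum $W_a=\sum_lh_a(l)X_l$, where $h_a(s)=\int\phi(t-s)\psi_a(t)\,dt$. Let $H_a(\lambda)=\sum_lh_a(l)e^{-\ii l\lambda}$.

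\begin{lemma}\label{lem:filter}
For $a=(j,k)$ with $j\ge0$, and for $|\lambda|\le\pi$,
\[
\bigl|H_a(\lambda)-\overline{\hat\phi(\lambda)}\hat\psi_a(\lambda)\bigr|\le C\omega_j(\lambda)(2^{-j}+|\lambda|)^\beta
\qquad\text{and}\qquad |H_a(\lambda)|\le C\omega_j(\lambda).
\]
\end{lemma}

\begin{proof}
For $r<M$, the function $\sum_l(t-l)^r\phi(t-l)$ is $1$-periodic. By (W-4) and the binomial formula it is also a polynomial, so it is constant. Its Fourier coefficients $\ii^r\hat\phi^{(r)}(2\pi p)$ therefore vanish for $p\ne0$. Since $\hat\phi^{(M)}$ is bounded, Taylor's formula gives $|\hat\phi(\lambda+2\pi p)|\le C|\lambda|^M$, uniformly in $p\ne0$.

The function $h_a$ is continuous and compactly supported. Its Fourier transform $\overline{\hat\phi}\,\hat\psi_a$ decays like $|\xi|^{-\alpha}$. Poisson summation thus yields
\[
H_a(\lambda)=\sum_{p\in\Z}\overline{\hat\phi(\lambda+2\pi p)}\,\hat\psi_a(\lambda+2\pi p).
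\]
For $|\lambda|\le\pi$, the terms with $p\ne0$ contribute at most
\[
C|\lambda|^M2^{j/2}\sum_{p\ne0}|2^jp|^{-\alpha}\le C\omega_j(\lambda)(2^{-j}+|\lambda|)^{\alpha+M}.
\]
Both claims follow, because $\alpha+M>2\ge\beta$ and $2^{-j}+|\lambda|\le1+\pi$.
\end{proof}

By the second bound, the trigonometric polynomial $H_a$ is divisible by $(1-e^{\ii\lambda})^M$. Hence $W_a$ is a finite linear combination of values of $\Delta^MX$. It is therefore centered, and
\begin{equation}\label{eq:spec}
\E[W_aW_b]=\int_{[-\pi,\pi]}H_a\overline{H_b}\,d\nu .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Rescale $X$ so that $f^*(0)=1$, and put $\delta(\lambda)=(2^{-j}+|\lambda|)^\beta$. Let $f$ be the density of $\nu$ on $(-\varepsilon,\varepsilon)$, extended by zero to $\R$.

The function $|\hat\phi(\lambda)|^2\,|(1-e^{-\ii\lambda})/\lambda|^{-2d_0}$ is smooth and even on $[-\pi,\pi]$, so it equals $1+O(\lambda^2)$. Together with \eqref{eq:H} and Lemma~\ref{lem:filter}, this gives, for $0<|\lambda|<\varepsilon$,
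\[
f\le C|\lambda|^{-2d_0},\qquad
|\hat\phi|^2f=|\lambda|^{-2d_0}(1+O(\delta)),\qquad
H_a\overline{H_b}=|\hat\phi|^2\hat\psi_a\overline{\hat\psi_b}+O(\omega_j\omega_{j'}\delta).
\]
Consequently,
\begin{equation}\label{eq:point}
\bigl|H_a\overline{H_b}f-|\lambda|^{-2d_0}\hat\psi_a\overline{\hat\psi_b}\bigr|\le C|\lambda|^{-2d_0}\omega_j\omega_{j'}\delta .
\end{equation}
This bound also holds for $|\lambda|\ge\varepsilon$, where $f=0$ and $\delta\ge\varepsilon^\beta$. For any $q\ge j$, the substitution $\xi=2^q\lambda$ and \eqref{eq:env} give
\[
\int_\R|\lambda|^{-2d_0}\omega_q^2\,\delta\,d\lambda
\le2^{2qd_0-\beta j}\int_\R(1+|\xi|)^{\beta-2(\alpha+d_0)}\,d\xi\le C2^{2qd_0-\beta j}.
\]
By the Cauchy--Schwarz inequality, the right-hand side of \eqref{eq:point} therefore has integral at most $C2^{(j+j')d_0-\beta j}$.

It remains to consider the set $\varepsilon\le|\lambda|\le\pi$, on which $\nu$ is finite. There $\omega_q\le C2^{q(1/2-\alpha)}\le C2^{q(d_0-\beta/2)}$, by (W-5). Its contribution to \eqref{eq:spec} is thus also at most $C2^{(j+j')d_0-\beta j}$. Dividing by $K(d_0)2^{(j+j')d_0}$ completes the proof.
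\end{proof}

\begin{lemma}\label{lem:bessel}
For all $j\in\Z$, all finitely supported sequences $\{y_k\}$ and all $h\in L^2(\R)$,
\[
\Bigl\|\sum_ky_kg_{j,k}\Bigr\|^2\le C\sum_k|y_k|^2\qquad\text{and}\qquad\sum_k|\langle h,g_{j,k}\rangle|^2\le C\|h\|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:g}, the first norm squared equals
\[
\int_{-\pi}^\pi\Bigl|\sum_ky_ke^{-\ii k\xi}\Bigr|^2\sum_{p\in\Z}|g_{0,0}(\xi+2\pi p)|^2\,d\xi .
\]
The sum over $p$ is bounded, by \eqref{eq:env}, so Parseval's identity gives the first inequality. The second is its dual.
\end{proof}

Set $R_u(\tau)=\langle g_{0,0},g_{-u,\tau}\rangle$. By \eqref{eq:Iu} and Lemma~\ref{lem:bessel},
\begin{equation}\label{eq:rho}
\rho_u:=\sum_{\tau\in\Z}R_u^2(\tau)=\frac{2\pi\,2^{2d_0u}I_u(d_0)}{K(d_0)^2}\le C,\qquad\text{uniformly in }u\ge0 .
\end{equation}

\begin{lemma}\label{lem:block}
For $0\le j\le j'\le J_n$, let
\[
c_n(j,j')=\frac1{n_{j'}}\sum_{k=0}^{n_j-1}\sum_{k'=0}^{n_{j'}-1}\Gamma_{(j,k),(j',k')}^2 .
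\]
\begin{enumerate}
\item[\textup{(a)}] We have $c_n(j,j')\le C(1+n_j2^{-2\beta j})$.
\item[\textup{(b)}] If $u\ge0$ is fixed and $j=j(n)$ satisfies $n2^{-j}\to\infty$ and $n2^{-(1+2\beta)j}\to0$, then $c_n(j,j+u)\to\rho_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=j'-j$. A change of variable in \eqref{eq:g} gives $\langle g_{j',k'},g_{j,k}\rangle=R_u(k-2^uk')$. By Proposition~\ref{prop:cov} and the triangle inequality for the Euclidean norm,
\[
\Bigl|c_n(j,j')^{1/2}-\Bigl(\sum_{\tau\in\Z}p_n(\tau)R_u^2(\tau)\Bigr)^{1/2}\Bigr|\le Cn_j^{1/2}2^{-\beta j},
\]
where $p_n(\tau)\in[0,1]$ is the proportion of indices $k'\in\{0,\dots,n_{j'}-1\}$ for which $0\le\tau+2^uk'<n_j$. Part (a) now follows from \eqref{eq:rho}. In case (b), \eqref{eq:nj} shows that $n_{j'}\to\infty$ and $n_j=2^un_{j'}+O(1)$. Hence $p_n(\tau)\to1$ for each $\tau$, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
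The first bound in \eqref{eq:cond} is Proposition~\ref{prop:cov} with $a=b$. If $X$ is Gaussian, then $\Var(Y_j)=2n_jc_n(j,j)$, and Lemma~\ref{lem:block}(a) gives the second.

If $X$ is linear, then $\Delta^MX$ also has the form \eqref{eq:lin}. Since $h_{j,k}(l)=h_{j,0}(l-2^jk)$, we can write $w_{j,k}=\sum_tb_j(2^jk-t)Z_t$, with $\sum_tb_j^2(t)=\E w_{j,0}^2\le C$. The assumption on the cumulants shows that this series converges in $L^4$ and that
\[
\Var(Y_j)=2n_jc_n(j,j)+\chi\sum_{k=0}^{n_j-1}\sum_{t\in\Z}b_j^2(2^jk-t)\sum_{k'=0}^{n_j-1}b_j^2(2^jk'-t).
\]
The triple sum is at most $n_j(\sum_tb_j^2(t))^2\le Cn_j$, and Lemma~\ref{lem:block}(a) again concludes.
\end{proof}

\section{Asymptotic behavior of the score}\label{sec:score}

We drop the index $n$ from $L_n$ and $U_n$, and set
\[
m=n2^{-L},\qquad r_n=m^{-1/2}+2^{-\beta L},\qquad x_j=j-\langle\cI_n\rangle,\qquad S=\sum_jx_jY_j .
\]
Sums over $j$ run from $L$ to $U$. Up to a factor, $S$ is the score at $d_0$. Note that $\sum_jx_jn_j=0$.

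\begin{proposition}\label{prop:score}
Suppose that Condition~\ref{cond} holds, $L\to\infty$, $m\to\infty$ and $U-L\to\ell\in\{1,2,\dots,\infty\}$. Then, with probability tending to one, \eqref{eq:def} has a unique minimizer. Moreover,
\[
\hd-d_0=O_\Prob(r_n)\qquad\text{and}\qquad\hd-d_0=\frac{S}{2\log(2)\,s_\ell\,m}\,(1+o_\Prob(1)).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: moments.} By \eqref{eq:nj}, the ratio $n_{L+i}/m$ is at most $2^{-i}$, and it tends to $2^{-i}$ for each fixed $i$. Dominated convergence gives
\begin{equation}\label{eq:x}
x_{L+i}\to i-\eta_\ell,\qquad |x_{L+i}|\le i+C,\qquad \frac1m\sum_jx_j^2n_j\to s_\ell,
\end{equation}
where $0<\eta_\ell<\ell$ and $s_\ell>0$. By \eqref{eq:cond}, $\E|Y_{L+i}-n_{L+i}|\le Cmr_n2^{-i/2}$ for $0\le i\le U-L$. Summing over $i$ with the weights $|x_{L+i}|$ or $x_{L+i}^2$, and using $\sum_jx_jn_j=0$, we obtain
\begin{equation}\label{eq:mom}
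S=O_\Prob(mr_n),\qquad\frac1m\sum_jx_j^2Y_j\stackrel{\Prob}{\to}s_\ell,\qquad\frac{Y_{L+i}}m\stackrel{\Prob}{\to}2^{-i}\quad\text{for fixed }i\le\ell .
\end{equation}

\emph{Step 2: the rate.} In the variable $t=2\log(2)(d-d_0)$, the sum in \eqref{eq:def} is a positive multiple of
\[
F(t)=\sum_je^{-tx_j}Y_j .
\]
Fix an integer $i$ with $\eta_\ell<i\le\ell$. For large $n$ we have $x_L<0<x_{L+i}$, and $Y_L$ and $Y_{L+i}$ are positive with probability tending to one. On this event $F$ is strictly convex and tends to infinity at $\pm\infty$, so it has a unique minimizer $\hat t=2\log(2)(\hd-d_0)$. The equation $F'(\hat t)=0$ can be written
\begin{equation}\label{eq:score}
S=\sum_jx_j\bigl(1-e^{-\hat tx_j}\bigr)Y_j .
\end{equation}
Whatever the sign of $x_j$, each nonzero term on the right has the sign of $\hat t$. We may therefore discard every term but the one with $j=L$:
\begin{equation}\label{eq:key}
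\bigl|e^{\hat t|x_L|}-1\bigr|\le\frac{|S|}{|x_L|\,Y_L}.
\end{equation}
By \eqref{eq:x} and \eqref{eq:mom}, the right-hand side is $O_\Prob(r_n)$. Since $r_n\to0$ and $|x_L|\to\eta_\ell>0$, it follows that $\hat t=O_\Prob(r_n)$.

\emph{Step 3: linearization.} Apply the inequality $|1-e^{-y}-y|\le y^2e^{|y|}$ to \eqref{eq:score}. On the event $|\hat t|\le1/2$, whose probability tends to one, we get
\[
\Bigl|S-\hat t\sum_jx_j^2Y_j\Bigr|\le\hat t^{\,2}\sum_j|x_j|^3e^{|x_j|/2}Y_j .
\]
The last sum has expectation at most $Cm\sum_{i\ge0}(1+i)^3e^{i/2}2^{-i}$, which is $O(m)$ because $e^{1/2}<2$. With \eqref{eq:mom} and $\hat t=o_\Prob(1)$, this gives $S=m\hat t\,(s_\ell+o_\Prob(1))$.
\end{proof}

\section{Proofs of Theorems \ref{thm:rate} and \ref{thm:clt}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Every subsequence has a further subsequence along which $U-L$ converges in $\{1,2,\dots,\infty\}$. Along the latter, $(\hd-d_0)/r_n$ is bounded in probability by Proposition~\ref{prop:score}. Hence so is the whole sequence.
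\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By \eqref{eq:band}, $L\to\infty$ and $m2^{-2\beta L}\to0$. Condition~\ref{cond} holds by Theorem~\ref{thm:cond}, so Proposition~\ref{prop:score} applies. It remains to find the limit law of $m^{-1/2}S$. Writing $x_a=x_j$ for $a=(j,k)$, we have $S=\sum_{a\in\cI_n}x_aw_a^2$.

\emph{Step 1: mean and variance.} By \eqref{eq:cond} and \eqref{eq:x},
\[
\E S=\sum_jx_j(\E Y_j-n_j)=O(m2^{-\beta L})=o(m^{1/2}).
\]
Since the $w_a$ are centered and jointly Gaussian, $\Var(S)=2\sum_{a,b}x_ax_b\Gamma_{ab}^2$. With $i\wedge i'$ and $i\vee i'$ denoting the minimum and the maximum, this reads
\[
\frac{\Var(S)}m=2\sum_{i,i'=0}^{U-L}x_{L+i}\,x_{L+i'}\,\frac{n_{L+(i\vee i')}}m\;c_n\bigl(L+(i\wedge i'),\,L+(i\vee i')\bigr).
\]
By Lemma~\ref{lem:block}(a), the general term is bounded by $C(1+i)(1+i')2^{-(i+i')/2}$. Lemma~\ref{lem:block}(b) and dominated convergence then show that $\Var(S)/m$ tends to
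\begin{align*}
v&=2\sum_{i,i'=0}^\ell(i-\eta_\ell)(i'-\eta_\ell)\,2^{-(i\vee i')}\rho_{|i-i'|}\\
&=2s_\ell\rho_0+4\sum_{u=1}^\ell2^{-u}\rho_u\sum_{i=0}^{\ell-u}2^{-i}(i-\eta_\ell)(i+u-\eta_\ell).
\end{align*}
By \eqref{eq:rho} and \eqref{eq:V}, $v=(2\log(2)s_\ell)^2\,V(d_0,\ell)$.

\emph{Step 2: normality.} Let $B$ be the covariance matrix of the vector $(|x_a|^{1/2}w_a)_{a\in\cI_n}$, and let $y$ be a real unit vector. By Proposition~\ref{prop:cov},
\[
y^{\top}By\le\Bigl\|\sum_ay_a|x_a|^{1/2}g_a\Bigr\|^2+C2^{-\beta L}\Bigl(\sum_a|y_a|\,|x_a|^{1/2}\Bigr)^2 .
\]
In the first term, use the triangle inequality over scales and Lemma~\ref{lem:bessel} within each scale. The Cauchy--Schwarz inequality, applied to both terms, then bounds the operator norm of $B$:
\[
\|B\|\le C\sum_j|x_j|+C2^{-\beta L}\sum_j|x_j|n_j=O\bigl(\log^2m+m2^{-\beta L}\bigr)=o(m^{1/2}).
\]
Here we used \eqref{eq:x} and $U-L\le\log_2m$, which follows from $1\le n_U\le m2^{L-U}$.

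Let $D$ be the diagonal matrix of the signs of the $x_a$, and let $\mu_q$ be the eigenvalues of $m^{-1/2}B^{1/2}DB^{1/2}$. Then $m^{-1/2}(S-\E S)$ has the law of $\sum_q\mu_q(\zeta_q^2-1)$, where the $\zeta_q$ are independent standard normal variables. We have shown that
\[
\max_q|\mu_q|\le m^{-1/2}\|B\|\to0\qquad\text{and}\qquad2\sum_q\mu_q^2=\frac{\Var(S)}m\to v .
\]
For fixed $z\in\R$, the logarithm of the characteristic function of this sum is therefore
\[
\sum_q\Bigl(-\ii z\mu_q-\tfrac12\log(1-2\ii z\mu_q)\Bigr)=-z^2\sum_q\mu_q^2+O\bigl(\max_q|\mu_q|\bigr)\to-\frac{vz^2}2 .
\]
Thus $m^{-1/2}S\cl\mathcal N(0,v)$. Proposition~\ref{prop:score} and Slutsky's lemma now give $m^{1/2}(\hd-d_0)\cl\mathcal N(0,V(d_0,\ell))$.
\end{proof}

\end{document}
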